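\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}

\title{Artin--Tits monoids of smallest growth\\ and the partial theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flores and Gonz\'alez-Meneses found that the growth rates of the positive braid monoids tend to the constant $q_\infty=3.233636\ldots$ attached to the partial theta function. We determine the role of this constant among all Artin--Tits monoids. We show that an irreducible Artin--Tits monoid of rank $n$ has at least as many elements of each length as the braid monoid $A_n$, and a strictly larger growth rate unless it is $A_n$.

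We then list the irreducible monoids of rank at least $771$ whose growth rate is at most $q_\infty$. The number $771$ is optimal. Along the list the growth rates tend to $q_\infty$, with an explicit error term, and outside it the smallest possible limit is $3.233642\ldots$ In particular, types $B_n$ and $D_n$ have limit $q_\infty$, and $q_\infty$ is the supremum of the growth rates in spherical and affine type.
\end{abstract}

\section{Introduction}

An \emph{Artin--Tits monoid} $M(\Gamma)$ is defined by a Coxeter graph $\Gamma$. It has one generator for each vertex, and a relation $uvu\cdots=vuv\cdots$, with $m_{uv}$ letters on each side, for each finite label $m_{uv}$. Its \emph{rank} is the number of vertices, and it is \emph{irreducible} if $\Gamma$ is connected. The path $A_n$ gives the monoid of positive braids on $n+1$ strands. If $M_k$ denotes the set of elements of length $k$, the \emph{growth function} and the \emph{growth rate} are
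$$
 g_\Gamma(t)=\sum_{k\ge0}|M_k|\,t^k,\qquad \rho(\Gamma)=\lim_{k\to\infty}\sqrt[k]{|M_k|}.
$$

The growth function is the inverse of a polynomial, by work of Deligne~\cite{Del} in spherical type and of Bronfman~\cite{Br}, Saito~\cite{Sa} and Albenque--Nadeau~\cite{AN} in general. Bounds for $\rho(A_n)$ were given in~\cite{VNB,Ju}, and Berceanu and Iqbal~\cite{BI} proved that $\rho(\Gamma)<4$ in spherical type. The main theorem of Flores and Gonz\'alez-Meneses~\cite{FG} states that
$$
 \lim_{n\to\infty}\rho(A_n)=q_\infty=3.2336366652\ldots,
$$
where $q_\infty$ is the constant of Katkova, Lobova and Vishnyakova~\cite{KLV} which governs the reality of the zeros of the partial theta function. They asked whether types $B_n$ and $D_n$ have the same limit.

We answer this question for all sequences of irreducible Artin--Tits monoids, spherical or not. The first step is an extremal property of braids.

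\medskip
\noindent{\bf Theorem \ref{T:min}.} {\it Let $\Gamma$ be a connected Coxeter graph with $n$ vertices. For every $k$, the monoid $M(\Gamma)$ has at least as many elements of length $k$ as $M(A_n)$. If $\Gamma\ne A_n$, then $\rho(\Gamma)>\rho(A_n)$.}
\medskip

So no sequence of irreducible monoids of increasing rank has a limit below $q_\infty$. To describe those which reach it, call \emph{end} a connected Coxeter graph with a chosen base vertex. We write $\emptyset$ for the one-vertex end, $\sD$ for a base with two leaves attached by edges of label $3$, and $(m_1,\dots,m_r)$ for the path with these labels, read from the free extremity towards the base. The \emph{admissible ends} are
\begin{equation}\label{E:ends}
 \emptyset,\qquad \sD,\qquad (r),\quad (3,r),\quad (r,4)\quad (4\le r\le\infty),\qquad (4,5),\qquad (3,3,4).
\end{equation}
Let $E[m]E'$ be the graph obtained from the path $A_m$ by gluing the bases of $E$ and $E'$ to its two extremities, and put $E[m]=E[m]\emptyset$. A graph is \emph{admissible} if it is a cycle $\widetilde A_{n-1}$ with $n\geq3$, or if it is $E[m]E'$ with $m\ge3$ and $E,E'$ admissible. All classical spherical and affine graphs of large rank are admissible.

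\medskip
\noindent{\bf Theorem \ref{T:class}.} {\it Every admissible graph has $\rho<q_\infty$. Every connected graph which is not admissible and has at least $771$ vertices has $\rho>q_\infty$. The number $771$ cannot be lowered.}

\medskip
\noindent{\bf Theorem \ref{T:limit}.} {\it Let $\Gamma$ range over connected Coxeter graphs with $n$ vertices, $n\to\infty$.
\begin{enumerate}
\item If $\Gamma$ is an admissible tree, then $\rho(\Gamma)=q_\infty\bigl(1-\pi^2/n^2+O(n^{-3})\bigr)$, with an absolute implied constant. If its ends are fixed, there is an explicit $\delta$ such that
$$\rho(\Gamma)=q_\infty\exp\Bigl(-\frac{\pi^2}{(n+\delta)^2}+O(n^{-4})\Bigr).$$
\item For the cycle, $\rho(\widetilde A_{n-1})=q_\infty\exp\bigl(-\pi^2/(2n)^2+O(n^{-4})\bigr)$.
\item If $\Gamma$ is not admissible, then $\liminf\rho(\Gamma)\ge q_1=3.233642\ldots>q_\infty$. The constant $q_1$ is the limit for the graphs $(4,6)[n-2]$.
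\end{enumerate}}

For $A_n$, $B_n$ and $D_n$ one has $\delta\approx1.611$, $2.483$ and $7.817$. We also replace the bound $4$ of~\cite{BI} by the optimal one, and extend it to affine type (Corollary~\ref{C:affine}). In rank at most $770$ there are further graphs with $\rho<q_\infty$, such as $E_n$ for $n\le43$. We do not list them, but Lemma~\ref{L:criterion} gives a finite test for each graph.

Theorem~\ref{T:class} is modelled on Smith's list of the graphs of spectral radius at most $2$~\cite{Sm}. It rests on two comparison theorems: the number of elements of each length does not decrease when a label is increased, nor under the generalized tree shift of Csikv\'ari. The first statement is known for Coxeter groups (Terragni~\cite{Te}). Csikv\'ari~\cite{Cs} proved the analogue of the second for the smallest root of the independence polynomial, that is, for the growth rate when all edges have label $\infty$. Our injections use Dehornoy's alternating decompositions~\cite{Deh} and the action on sets of roots of Krammer~\cite{Kr} and Paris~\cite{Pa}. The only numerical work is the evaluation of explicit, rapidly convergent series. The limit theorem of~\cite{FG} is not used; it is obtained again along the way.

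\section{Growth functions of Artin--Tits monoids}

Let $\Gamma$ have finite vertex set $V$ and labels $m_{uv}\in\{2,3,\dots,\infty\}$. Its edges are the pairs with $m_{uv}\ge3$, and an edge has label $3$ unless we say otherwise. Let $M=M(\Gamma)$, let $W$ be the Coxeter group, and let $\langle uv\rangle_m$ be the word $uvu\cdots$ of length $m$. We write $a\preccurlyeq b$ if $a$ is a prefix of $b$, and put $L(b)=\{s\in V;\ s\preccurlyeq b\}$. For power series, $f\ll g$ means inequality of all coefficients.

We use the following standard facts; see~\cite{BS,Mi} and~\cite[Section 2]{Pa}. The monoid is cancellative, and all words for an element involve the same letters. A subset $J\subseteq V$ generates the Artin--Tits monoid $M_J$ of the induced subgraph. Every $b$ has a greatest prefix $c$ in $M_J$, characterized by $b=cb'$ with $c\in M_J$ and $L(b')\cap J=\emptyset$.

Reduced words identify $W$ with the set of \emph{simple} elements of $M$, which is closed under prefixes and suffixes. Every $b$ has a greatest simple prefix, its \emph{head} $\hd(b)$, and $\hd(ab)=\hd(a\hd(b))$. If $w$ is simple and $R(w)$ is its set of right descents, then $\hd(wb)=w$ if and only if $L(b)\subseteq R(w)$.

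A set $S\subseteq V$ has a common multiple if and only if $W_S$ is finite. Its least common multiple then has length $\ell(S)$, the number of reflections of $W_S$. Otherwise we put $t^{\ell(S)}=0$. The \emph{M\"obius polynomial} of $J\subseteq V$ is
\begin{equation}\label{E:mobius}
 H_J(t)=\sum_{S\subseteq J}(-1)^{|S|}t^{\ell(S)}.
\end{equation}
By inclusion--exclusion, the elements with $L(b)\cap J=\emptyset$ have generating series $H_Jg_\Gamma$. In particular $g_\Gamma=1/H_\Gamma$, where $H_\Gamma=H_V$. By Pringsheim's theorem, $1/\rho(\Gamma)$ is the smallest positive zero of $H_\Gamma$. The growth rate of a disconnected graph is the largest growth rate of a component.

The next criterion is due to Shearer~\cite{Sh} when all edges have label $\infty$. The identity in its proof is a form of the M\"obius transform of~\cite{AGJM}.

\begin{lemma}\label{L:criterion}
Let $t_0>0$. Then $\rho(\Gamma)<1/t_0$ if and only if $H_J(t_0)>0$ for all $J\subseteq V$.
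\end{lemma}

\begin{proof}
The condition is necessary because $M_J\subseteq M$. Assume that it holds. By induction on $|V|$, we have $H_J>0$ on $[0,t_0]$ for $J\ne V$. Sorting the elements with $L(b)\subseteq K$ by their head gives the identity of formal series
\begin{equation}\label{E:head}
 H_{V\setminus K}=H_V+\sum_{1\ne w\in W,\ L(w)\subseteq K}t^{|w|}H_{V\setminus R(w)}.
\end{equation}
For $K=V$ it shows that the growth series of $W$ is bounded on the part of $[0,t_0]$ inside its open disc of convergence. That series is rational with nonnegative coefficients, so its radius exceeds $t_0$. Hence \eqref{E:head} holds at $t_0$, and all its terms are positive.

Consider the elements with $L(b)\subseteq K$ which become trivial after at most $r$ removals of the head. By \eqref{E:head} and induction on $r$, the sum of $t_0^{|b|}$ over them is at most $H_{V\setminus K}(t_0)/H_V(t_0)$. So $g_\Gamma$ converges at $t_0$. Since it has a pole at $1/\rho(\Gamma)$, the result follows.
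\end{proof}

We write $h_n=H_{A_n}$, with $h_0=h_{-1}=1$ and $h_n=0$ for $n\le-2$. The series $\psi_n=h_{n-1}/h_n$ counts the elements of $M(A_n)$ with $L(b)\subseteq\{a_1\}$, where $a_1$ is the first vertex. Therefore
\begin{equation}\label{E:psi}
 \psi_n\ll\psi_{n+1},\qquad g_{A_n}=\psi_1\psi_2\cdots\psi_n.
\end{equation}

\section{Comparing the number of elements in two monoids}

\subsection{Alternating decompositions}

Let $V=J_1\cup J_2$, and put $J_{i+2}=J_i$. Given $b\in M$, set $b_1=b$ and $b_i=c_ib_{i+1}$, where $c_i$ is the greatest prefix of $b_i$ in $M_{J_i}$. This gives the \emph{alternating decomposition} $b=c_1c_2\cdots$ of~\cite{Deh}, in which almost all factors are trivial.

Fix a total order on $J_1$ and one on $J_2$. The \emph{normal word} of $b$ is obtained by writing each $c_i$ as its lexicographically largest word. Equivalently, it is produced by a greedy rule: starting with $J_1$, remove the largest letter of the current set which is a prefix, and change sets when there is none. So whether a word is normal depends only on its letters and on the sets $L$ of its suffixes.

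Call a word \emph{rigid} if it contains no side of a defining relation. The following lemma will give strict inequalities.

\begin{lemma}\label{L:strict}
Let $\Gamma$ be connected, let $y\in J_2\setminus J_1$, and let $z$ be a nonempty rigid word. Let $\mathcal G$ be a set of normal words of elements with $L(b)=\{y\}$, none of which contains $z$. Then the generating series $G$ of $\mathcal G$ is bounded on $(0,1/\rho(\Gamma))$.
\end{lemma}

\begin{proof}
If $v_0,\dots,v_l$ is a walk in $\Gamma$, the word $v_0v_1v_1v_2v_2\cdots v_l$ is rigid. A product of two rigid words is rigid if they meet in a repeated letter. So for each $v\in V$ there is a rigid word $z_v$ which starts with $v$, contains $z$ and ends with $y$. We may give all these words the same length $C$.

If $L(b)=\{s\}$, then $\hd(sb)=s$. Hence $L(ab)=L(a)$ whenever $a$ ends with $s$. Take $\omega_1,\dots,\omega_k\in\mathcal G$, with last letters $v_1,\dots,v_k$, and form the word $\omega_1z_{v_1}\cdots\omega_kz_{v_k}$. Working from the right, we see that each suffix has the same set $L$ as its part in the block where it starts. This set is a single letter inside the blocks $z_{v_i}$, and each $\omega_i$ starts by forcing the current set to be $J_2$. So the word is normal.

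The first occurrence of $z$ ends inside $z_{v_1}$, which leaves at most $C$ possibilities for $\omega_1$. Repeating the argument, each word is obtained at most $C^k$ times. Thus $g_\Gamma(t)\ge(t^CG(t)/C)^k$ for every $k$, and $G(t)\le Ct^{-C}$ for $t<1/\rho(\Gamma)$. As $G$ is nondecreasing, it is bounded.
\end{proof}

\subsection{Increasing a label}

Write $\Gamma\le\Gamma'$ if there is an injection of the vertices of $\Gamma$ into those of $\Gamma'$ which decreases no label.

\begin{theorem}\label{T:label}
If $\Gamma\le\Gamma'$, then $g_\Gamma\ll g_{\Gamma'}$.
\end{theorem}

\begin{proof}
We may assume that the graphs have the same vertices and differ in a single label, $m=m_{uv}<m'_{uv}$. Put $M'=M(\Gamma')$, $J_1=V\setminus\{v\}$ and $J_2=V\setminus\{u\}$.

A \emph{switch from $u$ to $v$} in a word is a factorization $\omega'\omega''$ such that the last letter of $\omega'$ in $\{u,v\}$ is $u$, and the first letter of $\omega''$ in $\{u,v\}$ is $v$. It is \emph{good} if the greatest prefix in $M_{J_1}$ of $\omega''\in M$ does not involve $u$. Good switches from $v$ to $u$ are defined symmetrically. Multiplying $\omega''$ on the left by a letter other than $u,v$ multiplies that prefix by the same letter. So goodness does not depend on where we cut between the two letters. A word is good if all its switches are.

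Normal words of $M$ are good. Indeed, a nontrivial factor $c_{i+1}$ with $i\geq1$ starts with the only letter outside $J_i$. So every switch can be cut at the start of some $b_{i+1}$, whose greatest prefix in $M_{J_i}$ is trivial.

Applying the relation of a pair other than $\{u,v\}$ preserves goodness. The rewritten subword involves at most one of $u,v$, the same before and after. So each switch of the new word can be cut outside this subword, and it is then a switch of the old word with the same element $\omega''\in M$.

Finally, a good word does not contain $u\langle vu\rangle_m$, because $u\preccurlyeq\langle vu\rangle_m$ in $M$. Likewise it does not contain $v\langle uv\rangle_m$. So the relation of $M'$ for $\{u,v\}$ never applies to a good word. It follows that two good words which are equal in $M'$ are equal in $M$. Hence the normal words of $M$ represent distinct elements of $M'$.
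\end{proof}

\subsection{Shifting a tree}

In this subsection all graphs are trees with labels $3$. We use the root system of $W$, with $\alpha_s\cdot\alpha_s=2$ and $\alpha_r\cdot\alpha_s=-1$ for adjacent vertices. The support of a root is connected. For $w\in W$ let $\Phi_w$ be the set of positive roots $\beta$ with $w^{-1}\beta$ negative, and put $N(b)=\Phi_{\hd(b)}$. Thus $\alpha_s\in N(b)$ if and only if $s\preccurlyeq b$.

Under the letter $s$, a positive root $\beta\ne\alpha_s$ may \emph{move} to $s\beta$. If $\beta\cdot\alpha_s\le0$, it may also move to itself. The root $\alpha_s$ has no move. A \emph{run} along a word is a sequence of moves, one for each letter, read from left to right. The next lemma is a reformulation of ideas from~\cite{Kr,Pa}.

\begin{lemma}\label{L:runs}
\begin{enumerate}
\item[(a)] If $\gamma\in N(sb)$, then $\gamma\cdot\alpha_s\ge-1$, and every move of $\gamma$ under $s$ lands in $N(b)$. In particular, no run along a word for $b$ starts in $N(b)$.
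\item[(b)] If $s\not\preccurlyeq b$, there is a run from $\alpha_s$ along any word for $b$.
\item[(c)] Let $c$ be the greatest prefix of $b$ in $M_J$. A root of $N(b)$ supported in $J$ lies in $N(c)$. If $s\not\preccurlyeq b$, $\gamma\in N(b)$ and $\gamma\cdot\alpha_s>0$, then $s\gamma\in N(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two roots in a set $\Phi_w$ have product at least $-1$ \cite[Lemma 2.7]{Pa}, and $\alpha_s\in N(sb)$. Write $\hd(sb)=sw$. Then $w\preccurlyeq b$, $\alpha_s\notin\Phi_w$ and $N(sb)=\{\alpha_s\}\sqcup s\Phi_w$. So $s\gamma\in\Phi_w\subseteq N(b)$ if $\gamma\ne\alpha_s$. If $\gamma\cdot\alpha_s\le0$, then $w^{-1}\gamma=w^{-1}s\gamma+(\gamma\cdot\alpha_s)w^{-1}\alpha_s$ is negative too. The last assertion follows from $N(1)=\emptyset$.

(b) Define operators by $\varphi_se_{\alpha_s}=0$ and, for the other positive roots, $\varphi_se_\beta=\frac12e_{s\beta}$, $e_\beta$ or $e_{s\beta}+\frac12e_\beta$ according as $\beta\cdot\alpha_s$ is positive, zero or negative. They satisfy the relations of $M$ \cite[Proposition 3.1]{Pa}, and their nonzero entries are positive and correspond to the moves. So the existence of a run depends only on $b$, not on the word.

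Suppose there is no run from $\alpha_s$; we show $s\preccurlyeq b$ by induction on the length. Write $b=rb'$, where we may assume $r\ne s$. There is no run from $\alpha_s$ along $b'$, so $b'=sb''$. If $r$ and $s$ commute we are done. Otherwise there is no run from $\alpha_r+\alpha_s$ along $sb''$, hence none from $\alpha_r$ along $b''$. Then $r\preccurlyeq b''$, and $srs=rsr\preccurlyeq b$.

(c) Let $w=\hd(b)$, and let $w_J$ be its greatest prefix in $W_J$. The roots of $\Phi_w$ supported in $J$ form $\Phi_{w_J}$, and $w_J\preccurlyeq c$. For the last claim, $w^{-1}s\gamma=w^{-1}\gamma-(\gamma\cdot\alpha_s)w^{-1}\alpha_s$ is negative.
\end{proof}

Suppose that $V=X\sqcup P\sqcup Y$, where $X,Y$ are nonempty and $P$ is a path $p_0,\dots,p_k$ with $k\ge1$. Suppose that all edges leaving $X$ end at $p_0$, and all edges leaving $Y$ end at $p_k$. The \emph{shift} $\Gamma'$ of $\Gamma$ \cite{Cs} consists of $X$, $Y$ and a path $P'=\{p'_0,\dots,p'_k\}$, with all those edges now ending at $p'_0$.

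\begin{theorem}\label{T:shift}
If $\Gamma'$ is a shift of the tree $\Gamma$, then $g_\Gamma\ll g_{\Gamma'}$.
\end{theorem}

\begin{proof}
Put $J_1=X\cup P$, $J_2=Y\cup P$, $J_1'=X\cup P'$ and $J_2'=Y\cup P'$. There are graph isomorphisms $\phi_i:J_i\to J_i'$ which fix $X$ and $Y$, with $\phi_1(p_l)=p'_l$ and $\phi_2(p_l)=p'_{k-l}$. Put $\phi_{i+2}=\phi_i$. The situation is symmetric under exchanging $X$ with $Y$ and reversing $P$.

Let $b=c_1c_2\cdots$ be an alternating decomposition. Put $c_i'=\phi_i(c_i)$ and $b_i'=c_i'c'_{i+1}\cdots$. We will prove that
\begin{equation}\label{E:claim}
 L(b_i')\cap J'_{i-1}=\emptyset\qquad(i\ge2).
\end{equation}
Then $c_1'c_2'\cdots$ is an alternating decomposition, so $b\mapsto b'_1$ is an injection preserving length.

For $j\geq2$ the factor $c_j$ has no prefix in $P$. When $J_j=J_1$, this has the following consequence.
\begin{itemize}
\item[(O)] In a word for $c_j$, the letter $p_{l+1}$ does not occur before the first $p_l$. If $b_{j+1}\ne1$, all letters of $P$ occur.
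\end{itemize}
Indeed, if the first statement failed, the first letter among $p_{l+1},\dots,p_k$ would commute to the front. If $p_k$ did not occur, a first letter of $b_{j+1}$, which lies in $Y$, would commute with $c_j$ and be a prefix of $b_j$.

We prove \eqref{E:claim} by downward induction on $i$. Assume it for all larger indices. For $j\ge i$, the greatest prefix of $b_j'$ involving only $J_j'$ is then $c_j'$, so $b_j'$ has no prefix in $P'$. By symmetry let $J_i=J_1$. Suppose, for a contradiction, that $y\preccurlyeq b_i'$ for some $y\in Y$.

Since $y\not\preccurlyeq b_i$, there is a run from $\alpha_y$ along a word for $c_ic_{i+1}\cdots$. We read this word and its image $c_i'c_{i+1}'\cdots$ simultaneously. At each moment, let $\beta=\beta_X+\beta_P+\beta_Y$ be the current root of the run, and let $N$ be the set $N(\cdot)$ of the unread part of the image. Initially $\alpha_y\in N$. By Lemma~\ref{L:runs}(a), all moves of roots of $N$ land in the next set $N$. We note:
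\begin{itemize}
\item[(T)] At the end of a factor $c_j$ with $J_j=J_1$, we cannot have $\beta_X=0$ and $\phi_2(\beta)\in N$.
\end{itemize}
Otherwise $\phi_2(\beta)\in N(c'_{j+1})$ by Lemma~\ref{L:runs}(c), so $\beta\in N(c_{j+1})$, although the run continues along $c_{j+1}$.

For $0\le l\le k+1$ put $\pi_l=\alpha_{p'_0}+\dots+\alpha_{p'_{l-1}}$, with $\pi_0=0$, and let
$$
 I=\{l;\ \beta_X+\beta_Y+\pi_l\in N\}.
$$
Call the position \emph{full} if $\beta_P=\alpha_{p_0}+\dots+\alpha_{p_k}$ and $I\supseteq[1,k+1]$. We show by induction on $j\geq i$ that at the end of $c_j$ the position is full, with $\beta_X\neq0$ and $\beta_Y\ne0$. This is the desired contradiction, since $N$ is eventually empty.

By symmetry let $J_j=J_1$. During $c_j$, the part $\beta_Y$ is constant and nonzero. Put $d=-\beta_X\cdot\alpha_{p_0}$ and $e=-\beta_Y\cdot\alpha_{p_k}$. If $j>i$, then $e\ge1$ because supports are connected. If $j=i$ and either $e=0$ or $p_k$ does not occur in $c_i$, then $\beta=\alpha_y\in N$ throughout $c_i$, against (T). So two cases remain.

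\smallskip
\emph{Case $e=1$.} Say that we are in \emph{state} $l\in[0,k+1]$ if
$$
 \beta_P=\alpha_{p_l}+\dots+\alpha_{p_k}\quad\text{and}\quad I\supseteq[0,k+1]\setminus\{l\}.
$$
State $0$ is the full position. In the other states $\beta_X=0$, by connectedness.

Put $\gamma_l=\beta_Y+\pi_l$. Under $p'_h$, the root $\gamma_h$ moves to $\gamma_h$ and to $\gamma_{h+1}$, the root $\gamma_{h+1}$ moves to $\gamma_h$, and the other $\gamma_l$ stay. Under a letter of $X$, every $\gamma_l$ can stay. If $j=i$, this and (O) show that we are in state $k+1$ just before the first $p_k$. If $j>i$, we start in state $0$. We check that each letter leads from a state to a state.
\begin{itemize}
\item A letter $x\in X$. In state $0$, the roots $\beta_X+\beta_Y+\pi_l$ with $l\ge1$ have the same product with $\alpha_x$ as $\beta$, so they can copy its move. In the other states $\beta$ stays, and so can every $\gamma_l$.
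\item A letter $p_h$, in state $l$ with $\beta_X=0$. If $h=l$, we pass to state $l+1$. If $h=l-1$, then $I$ becomes $[0,k+1]$ and we are in state $l$ or $l-1$. Otherwise the state is unchanged.
\item A letter $p_h$, with $\beta_X\ne0$, hence in state $0$ with $d\geq1$. If $h\ge1$, then $\beta$ stays and the inclusion $I\supseteq[1,k+1]$ is preserved. If $h=0$, Lemma~\ref{L:runs}(a) gives
\begin{equation}\label{E:de}
 (\beta_X+\beta_Y+\pi_2)\cdot\alpha_{p'_0}=1-d-e\ge-1 .
\end{equation}
So $d=1$ and $\beta$ stays. All the roots $\beta_X+\beta_Y+\pi_l$ with $l\ge1$ can stay too.
\end{itemize}
Suppose that $\beta_X=0$ at the end of $c_j$, in state $l$. Then $\phi_2(\beta)=\gamma_{k+1-l}$. The set $I$ contains $k+1$ if $l\le k$, and $0$ if $l=k+1$. It is closed downwards by Lemma~\ref{L:runs}(c), since $b'_{j+1}$ has no prefix in $P'$. So $\phi_2(\beta)\in N$, against (T). Hence $\beta_X\ne0$, and the position is full.

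\smallskip
\emph{Case $e\ge2$.} We show that this case cannot occur. Here $j>i$. Letters of $X$ keep the position full, as above. A letter of $P$ must occur, for otherwise $b_{j+1}=1$ by (O), while $N\neq\emptyset$. The first one is $p_0$. At that moment \eqref{E:de} gives $e=2$ and $d=0$, so $\beta_X=0$.

Put $\gamma_{l,l'}=\beta_Y+\pi_l+\pi_{l'}$ for $0\le l<l'\le k+1$. The reflection $p'_h$ acts on these roots by exchanging the indices $h$ and $h+1$. So they form the orbit of $\gamma_{0,k+1}=\phi_2(\beta)$ under $W_{P'}$. Let $\mathcal S_h=\{\gamma_{l,l'};\ l\le h\}$. This set is closed under the reflections of $P'$ which lower a root. Hence an inclusion $\mathcal S_h\subseteq N$ persists to the end of $c_j$, and it becomes $\mathcal S_{h+1}\subseteq N$ on reading $p'_h$.

After the first $p_0$ we have $\mathcal S_1\subseteq N$. No neighbour $x\in X$ of $p_0$ occurs later in $c_j$, since $\gamma_{1,2}\cdot\alpha_x=-2$. So $\beta$ remains in its $W_P$-orbit. At the end of $c_j$ we have $N\ne\emptyset$, so $b_{j+1}\ne1$. By (O), the set $N$ then contains all the $\gamma_{l,l'}$, and in particular $\phi_2(\beta)$. This contradicts (T).
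\end{proof}

\subsection{The braid monoid is the smallest}

\begin{theorem}\label{T:min}
If $\Gamma$ is connected with $n$ vertices, then $g_{A_n}\ll g_\Gamma$. If $\Gamma\ne A_n$, then $\rho(\Gamma)>\rho(A_n)$.
\end{theorem}

\begin{proof}
A tree with at least three leaves has a vertex carrying two pendant paths. Moving one of them to the tip of the other undoes a shift, and removes one leaf. So we can pass from $A_n$ to a spanning tree of $\Gamma$ by shifts, and then to $\Gamma$ by increasing labels. Theorems~\ref{T:label} and~\ref{T:shift} give the first claim.

Let $\Gamma\neq A_n$, and let $\Gamma'$ be the graph after the first step. If this step increases $m=m_{uv}$, put $y=v$. If it is a shift, let $x\in X$ and $y\in Y$ be the neighbours of $P$. Let $\mathcal G$ consist of the images of the normal words of the elements of $M(A_n)$ with $L(b)=\{y\}$. We check the hypotheses of Lemma~\ref{L:strict} in $\Gamma'$.

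Consider first a label. A suffix of a good word is good, so its set $L$ in $M'$ is contained in its set $L$ in $M$. Hence the words of $\mathcal G$ are normal in $M'$ and have $L=\{y\}$. The word $z=vu\langle uv\rangle_m$ is rigid in $M'$. No good word contains it, since $v\preccurlyeq u\langle uv\rangle_m$ in $M$.

For a shift, transport the orders by $\phi_1$ and $\phi_2$. By \eqref{E:claim} the words of $\mathcal G$ are normal and have $L=\{y\}$. None contains the rigid word $z=y\,p_0'p_0'\,xx\,p_0'p_0'\,y$, because the factor containing $x$ would miss $p_1'$, against (O).

So the series $G$ of $\mathcal G$ is bounded on $(0,1/\rho(\Gamma'))$. On $(0,1/\rho(A_n))$, Theorem~\ref{T:label} and \eqref{E:psi} give
$$
 1+G=g_{A_n}/g_{A_n\setminus\{y\}}\ \ge\ g_{A_n}/g_{A_{n-1}}=\psi_n\ \ge\ g_{A_n}^{1/n},
$$
which is unbounded. Therefore $\rho(A_n)<\rho(\Gamma')\le\rho(\Gamma)$.
\end{proof}

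\section{M\"obius polynomials of long graphs}

\subsection{The partial theta function}

Let $\Theta(x,t)=\sum_{k\ge0}(-1)^kt^{\binom k2}x^k$. Primes will denote derivatives in $x$. Sorting the subsets of a path by their initial segment gives Bronfman's recurrence~\cite{Br,FG}, which can be written as
\begin{equation}\label{E:gf}
 \sum_{m\ge0}h_{m-1}x^m=1/\Theta .
\end{equation}
For the cycle with $n$ vertices, sort the subsets by the component containing a fixed vertex. Using \eqref{E:gf}, we get
\begin{equation}\label{E:cycle}
 H_{\widetilde A_{n-1}}=h_{n-1}+\sum_{j=1}^{n-1}(-1)^jj\,t^{\binom{j+1}2}h_{n-j-2}=[x^n]\,\frac{-x\Theta'}{\Theta}.
\end{equation}

Put $t_\infty=1/q_\infty$. We need two known facts~\cite{KLV,KS,So}: all zeros of $\Theta(\cdot,t_\infty)$ are real, hence positive, and the smallest one, $\xi$, is double. Solving $\Theta=\Theta'=0$ gives, with errors below $10^{-10}$,
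$$
 t_\infty=0.3092493386,\qquad \xi=2.3203769443 .
$$
At the point $(\xi,t_\infty)$ we put
$$
 C=\frac{2}{\xi^2\Theta''}=1.42169\ldots,\qquad \kappa=1+\frac{\xi\Theta'''}{3\Theta''}=0.61134\ldots
$$

\begin{lemma}\label{L:h}
For every integer $m$ we have $\xi^mh_{m-1}(t_\infty)=C(m+\kappa+\varepsilon_m)$, with $0\le\varepsilon_m\le4^{-m}/10$.
\end{lemma}

\begin{proof}
The function $\Theta(\cdot,t_\infty)$ has order zero, so $\Theta(\xi z,t_\infty)=(1-z)^2Q(z)$ with $Q=\prod(1-z/z_i)$ and $z_i>0$. As $\sum1/z_i=\xi-2$, all $z_i$ exceed $3$. The coefficients $r_j$ of $1/Q$ form a convolution of geometric sequences, so they are positive and log-concave. Now $r_1=\xi-2=0.3203\ldots$ and $r_2=r_1^2-(t_\infty\xi^2-2\xi+3)=0.0783\ldots<r_1/4$. Hence $r_{j+1}\le r_j/4$ for $j\ge1$.

We have $C=1/Q(1)$ and $\kappa=1+Q'(1)/Q(1)$. By \eqref{E:gf}, $\xi^mh_{m-1}=\sum_{j\le m}(m+1-j)r_j$. This gives the formula, with $C\varepsilon_m=\sum_{j\ge m+2}(j-m-1)r_j$. For $m\le-1$ we have $\varepsilon_m=-m-\kappa$, which satisfies the bound. For $m\ge-1$ we have $\varepsilon_{m+1}\le\varepsilon_m/4$.
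\end{proof}

In particular all $h_n(t_\infty)$ with $n\geq0$ are positive, so $\rho(A_n)<q_\infty$ by Lemma~\ref{L:criterion}. Moreover $\psi_n(t_\infty)\to\xi$. By \eqref{E:psi}, the $\psi_n$ converge uniformly on $[0,t_\infty]$ to an increasing function $\psi$ with $\psi(0)=1$ and $\psi(t_\infty)=\xi$. Dividing Bronfman's recurrence by $h_n$ shows that $\Theta(\psi(t),t)=0$.

The series $\psi=\sum L_kt^k$ is the one called $\xi_0$ in~\cite{FG}. The proof of the limit theorem in the arXiv version of that paper uses that $L_k/q_\infty^k$ has a positive limit. This is not the case, since $\sum L_k/q_\infty^k=\xi$. The argument below does not need it.

\subsection{Ends}

Let $E$ be an end, and let $v_1,\dots,v_m$ be the path in $E[m]$, starting at the base. Put $E[0]=E\setminus\{v_1\}$, and consider the series
\begin{equation}\label{E:F}
 \sum_{Z\subseteq E[0]}\ \sum_{j\ge0}(-1)^{|Z|+j}\,t^{\ell(Z\cup\{v_1,\dots,v_j\})}x^j .
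\end{equation}
Sorting subsets by their initial segment in the path shows that $H_{E[m]}$ is the coefficient of $x^m$ in the quotient of \eqref{E:F} by $\Theta$.

When $Z$ prolongs the path in type $A$, the inner sum is a multiple of $\sum_j(-1)^jt^{\binom{j+r}2}x^j$ for some $r\geq1$. Up to sign, this is $x^{-r}$ times $\Theta$ minus its first $r$ terms. We drop the multiple of $\Theta$. With $\bar x=1/x$, these sums become
$$
 \bar x\quad(r=1),\qquad \bar x-\bar x^2\quad(r=2),\qquad \bar x^3-\bar x^2+t\bar x\quad(r=3).
$$
Call $F_E=\sum_jf_j(t)x^j$ the resulting Laurent series; for instance $F_\emptyset=\bar x$. The quotient by $\Theta$ has changed only by negative powers of $x$, so
\begin{equation}\label{E:one}
 H_{E[m]}=[x^m]\,\frac{F_E}{\Theta}=\sum_jf_j\,h_{m-1-j}\qquad(m\ge0).
\end{equation}
Dividing by $h_{m-1}$ and using dominated convergence, we obtain
\begin{equation}\label{E:ratio}
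 H_{E[m]}(t)/h_{m-1}(t)\longrightarrow F_E(\psi(t),t)\qquad\text{uniformly on }[0,t_\infty].
\end{equation}
We put $\lambda_E=F_E(\xi,t_\infty)$ and $\nu_E=-\xi F_E'(\xi,t_\infty)$.

Five more ends will be needed. The end $\sD'$ is a base with two leaves, attached with labels $3$ and $4$. In $(\sD,4)$ and $(\sD,3,4)$, the centre of $\sD$ is joined to the base by a path with the labels shown. The end $\sT$ is a triangle. The end $\sE$ is a base carrying two pendant paths, with one and two vertices, so that $\sE[m]=E_{m+3}$.

Table~\ref{Tab} is read off from \eqref{E:F}. We use the lengths $\binom{r+1}2$ for $A_r$, $r^2$ for $B_r$, $r(r-1)$ for $D_r$ and $r$ for $I_2(r)$; the other exceptional types have $\ell\geq15$. We abbreviate $\sigma=t^4x-t^9x^2+t^{16}x^3-\cdots$. The polynomials which appear are
\begin{gather*}
 h_1=1-t,\qquad h_2=1-2t+t^3,\qquad h_3=1-3t+t^2+2t^3-t^6,\\
 h_4=1-4t+3t^2+3t^3-2t^4-2t^6+t^{10},\qquad H_{B_2}=1-2t+t^4,\\
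 H_{B_3}=1-3t+t^2+t^3+t^4-t^9,\qquad H_{D_4}=1-4t+3t^2+2t^3-3t^6+t^{12}.
\end{gather*}

\begin{table}[ht]
$$
\begin{array}{|c|l|r|r|}
\hline
E & F_E & \lambda_E & \nu_E\\ \hline\hline
(\infty) & \bar x-t & 0.1217 & 0.4310\\
(\infty,4) & h_1\bar x-t+\sigma & 0.0095 & 0.2767\\
(3,\infty) & h_1\bar x-t+t^3 & 0.0180 & 0.2977\\
(4,5) & h_1\bar x-t+t^4+t^5x+\cdots & 0.0041 & 0.2911\\
(3,3,4) & h_2(\bar x-1)+h_3+h_1\sigma-t^9x+\cdots & 0.0067 & 0.1628\\
\sD & 2\bar x^2-\bar x+t^2-t^6x+\cdots & 0.0341 & 0.3140\\ \hline
(4,6) & h_1\bar x-t+t^4+t^6x & -0.0004 & 0.2957\\ \hline
(5,5) & h_1\bar x-t+t^5+t^5x+\cdots & -0.0022 & 0.2911\\
(4,3,4) & H_{B_2}(\bar x-1)+H_{B_3}+h_1\sigma-t^9x+\cdots & -0.0012 & 0.1539\\
(3,4,4) & h_2(\bar x-1)+H_{B_3}+h_1\sigma & -0.0128 & 0.1627\\
(3,3,5) & h_2(\bar x-1)+h_3+h_1t^5x+\cdots & -0.0032 & 0.1726\\
(3,3,3,4) & h_3(\bar x-1)+h_4+h_2\sigma-h_1t^9x+\cdots & -0.0015 & 0.0889\\
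\sD' & \bar x^2-t+t^2+\sigma-t^9x & -0.0069 & 0.3506\\
(\sD,4) & h_1^2(\bar x-1)+h_3+\sigma-2t^9x+\cdots & -0.0244 & 0.1848\\
(\sD,3,4) & h_3(\bar x-1)+H_{D_4}+h_1^2\sigma-t^9x+\cdots & -0.0123 & 0.0875\\
\sT & 2\bar x^2-\bar x+t^3 & -0.0299 & 0.3120\\
\sE & \bar x^3+h_1(\bar x^2-\bar x)+t^2-t^4-t^6x+\cdots & -0.0049 & 0.2010\\ \hline
\end{array}
$$
\caption{Six \emph{maximal} ends, the end $(4,6)$, and ten \emph{forbidden} ends. The values are rounded. The dots stand for terms with $\ell\ge10$, which affect them by less than $10^{-4}$.}
\label{Tab}
\end{table}

For every end in the table, $\sum_j|f_j(t_\infty)|(4\xi)^j<1/2$. The largest value is $0.47\ldots$, for $(\infty,4)$. So Lemma~\ref{L:h} and \eqref{E:one} give, for these ends and all $m\geq0$,
\begin{equation}\label{E:one-num}
 \Bigl|\frac{\xi^m}{C}H_{E[m]}(t_\infty)-\bigl((m+\kappa)\lambda_E+\nu_E\bigr)\Bigr|\le\frac{4^{-m}}{20}.
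\end{equation}

\begin{lemma}\label{L:two}
Let each of $E,E'$ be admissible or equal to $(4,6)$. For $m\ge2$ and $0<t\le0.31$,
$$
 \Bigl|H_{E[m]E'}-[x^{m-1}]\frac{F_EF_{E'}}{\Theta}\Bigr|\le6\,t^{(m+1)^2}.
$$
\end{lemma}

\begin{proof}
Put $u_j=[x^j]F_{E'}/\Theta$, which equals $H_{E'[j]}$ for $j\ge0$. We must compare $H_{E[m]E'}$ with $\sum_jf_ju_{m-1-j}$. They are equal if $E=\emptyset$. Otherwise let $U$ be the set of neighbours of the base in $E$. It is a single vertex attached with label at least $4$, or the two leaves of $\sD$.

In \eqref{E:mobius}, the subsets not containing $U$ contribute $f_{-1}u_m+f_{-2}u_{m+1}$. Those containing $U$ and $v_1,\dots,v_j$ but not $v_{j+1}$ contribute $f_ju_{m-1-j}$, for $0\le j\le m-1$. The remaining spherical subsets contain $U$ and the whole path, which have $\ell\ge(m+1)^2$. Each of the at most five other vertices increases $\ell$. So these subsets contribute at most $(1+t)^5t^{(m+1)^2}<4t^{(m+1)^2}$ in absolute value.

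The terms not yet accounted for are $f_mu_{-1}+f_{m+1}u_{-2}$. Here $|u_{-1}|\le1$, $|u_{-2}|\le2$, and $|f_j|\le t^{(j+1)^2}$ for $j\ge2$. So they are smaller than $2t^{(m+1)^2}$.
\end{proof}

If both ends are in the table, Lemma~\ref{L:h} now gives
\begin{equation}\label{E:two-num}
 \Bigl|\frac{\xi^{m-1}}{C}H_{E[m]E'}(t_\infty)-\bigl((m-1+\kappa)\lambda_E\lambda_{E'}+\lambda_E\nu_{E'}+\lambda_{E'}\nu_E\bigr)\Bigr|\le\frac{4^{1-m}}{40}+5\xi^{m-1}t_\infty^{(m+1)^2}.
\end{equation}

\section{Growth rates}

\subsection{Monoids with growth rate below $q_\infty$}

\begin{proposition}\label{P:below}
We have $\rho(\Gamma)<q_\infty$ if $\Gamma$ is admissible, if $\Gamma=E[m]$ with $E$ admissible and $m\geq1$, and if $\Gamma=E[2]E'$ with $E,E'\in\{(\infty),\sD\}$.
\end{proposition}

\begin{proof}
By \eqref{E:cycle}, $H_{\widetilde A_{n-1}}(t_\infty)$ is the sum of $x^{-n}$ over the zeros $x$ of $\Theta(\cdot,t_\infty)$, so it is positive. The proper subgraphs of a cycle have components of type $A$. So Lemma~\ref{L:criterion} applies.

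Each admissible end other than $\emptyset$ becomes a maximal end on increasing labels. By Theorem~\ref{T:label} it suffices to treat the trees in the statement whose nontrivial ends are maximal. Graphs with at most three vertices have $\rho\le3$. If we delete a leaf from any other of these trees, the result is, up to increasing labels, of type $A$ or a smaller tree of the same kind. By induction and Lemma~\ref{L:criterion}, it is enough to check that $H_\Gamma(t_\infty)>0$.

For $E[m]$ this follows from \eqref{E:one-num}, since $\lambda_E>0$ and $\nu_E>0.16$. For two ends we use \eqref{E:two-num} and
$$
 \lambda_E\nu_{E'}+\lambda_{E'}\nu_E\ge2\sqrt{\lambda_E\nu_E\,\lambda_{E'}\nu_{E'}}.
$$
The right side exceeds $0.002$ for all maximal ends, and the error in \eqref{E:two-num} is below $0.0016$ for $m\ge3$. For the ends $(\infty)$ and $\sD$ it exceeds $0.02$, and the error is below $0.007$ for $m=2$.
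\end{proof}

\begin{corollary}\label{C:affine}
Every Artin--Tits monoid of spherical or affine type has growth rate less than $q_\infty$, and $q_\infty$ is the best such bound.
\end{corollary}

\begin{proof}
Graphs of rank at most three are trivial cases. Proposition~\ref{P:below} and Theorem~\ref{T:label} cover all other connected graphs except $E_6,E_7,E_8,\widetilde E_8$ and $\widetilde B_3,\widetilde D_4,\widetilde E_6,\widetilde E_7$. The first four are $\sE[m]$ with $3\le m\le6$, and $H(t_\infty)>0$ by \eqref{E:one-num}. For the last four, \eqref{E:mobius} gives $H(t_\infty)\approx0.0877$, $0.0315$, $0.0068$ and $0.0033$. Proper subgraphs are spherical, so Lemma~\ref{L:criterion} applies. The bound is optimal by Theorem~\ref{T:limit} below.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{L:structure}
Let $\Gamma$ be connected and not admissible, with $n\ge600$ vertices, and let $m=\lfloor n/4\rfloor$. Then $\rho(\Gamma)\ge\rho(E[m])$ for a forbidden end $E$, or $\Gamma\ge(4,6)[n-2]$, or $\Gamma\ge(4,6)[n-4]\sD$.
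\end{lemma}

\begin{proof}
Assume that the first alternative fails. In particular $E[m]\not\le\Gamma$ for every forbidden $E$.

\emph{Every spanning tree is $A_n$, $D_n$ or $\widetilde D_{n-1}$.} Suppose that $T$ is another one, taken with labels $3$. We undo shifts by joining two pendant paths at a common vertex, as in Theorem~\ref{T:min}. If $T$ has at least five leaves, one such step leaves at least four leaves and creates a pendant path with at least two vertices. So the new tree is again none of the three. If $T$ has four leaves, one of its pendant paths has at least two vertices, and we join two of the others. We therefore reach a tree with three arms, two of which have at least two vertices. The longest arm has at least $(n-1)/3$ vertices, so this tree contains $\sE[m]$. Theorems~\ref{T:label} and~\ref{T:shift} give $\rho(\Gamma)\ge\rho(\sE[m])$, a contradiction.

\emph{The underlying graph is a tree or a cycle.} Otherwise it has a connected spanning subgraph $G$ with exactly one cycle $Z$, and $G\ne Z$. If $|Z|\ge m+2$, then $Z$ and a neighbouring vertex contain $\sE[m]$. Let $|Z|\le m+1$. By the first step, $G$ contains a path with at least $n-2$ vertices, and this path meets $Z$ in a subpath, possibly empty. Hence $G$ contains a path with $m$ vertices which meets $Z$ exactly in its first vertex. This gives $\sT[m]$ if $|Z|=3$, and $\sE[m]$ if $|Z|\ge4$.

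\emph{The labels.} Since $(3,3,3,4)[m]\not\le\Gamma$, a cycle would have all labels $3$ and be admissible. So the underlying graph is $A_n$, $D_n$ or $\widetilde D_{n-1}$. For the same reason, only the first three and the last three edges of a longest path can have a label other than $3$. At a forked extremity, the ends $\sD'$, $(\sD,4)$ and $(\sD,3,4)$ force all labels to be $3$.

At an extremity without a fork, let $m_1,m_2,m_3$ be the first three labels. If $m_3\ge4$, the ends $(3,3,5)$, $(4,3,4)$ and $(3,4,4)$ leave only $(3,3,4)$. If $m_3=3$, the end is admissible when $m_1=3$ or $m_2\le4$. Otherwise $(5,5)$ forces $m_1=4$. So the end is $(4,5)$, or $(4,r)$ with $r\ge6$. As $\Gamma$ is not admissible, this last case occurs at some extremity. The other extremity is a path or $\sD$, which gives the two remaining alternatives.
\end{proof}

\begin{theorem}\label{T:class}
Every admissible graph has $\rho<q_\infty$. Every connected graph which is not admissible and has $n\ge771$ vertices has $\rho>q_\infty$. The graph $(4,6)[768]$ has $770$ vertices, is not admissible, and has $\rho<q_\infty$.
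\end{theorem}

\begin{proof}
The first claim is in Proposition~\ref{P:below}. For the second, it suffices to show that $H(t_\infty)<0$ for each graph in Lemma~\ref{L:structure}. A forbidden end has $\lambda_E<-0.001$ and $\nu_E<140|\lambda_E|$. So \eqref{E:one-num} gives $H_{E[m]}(t_\infty)<0$ for $m\ge150$.

For $E=(4,6)$ we need more digits. At $t=t_\infty$,
$$
 \lambda_E=\frac{1-t}{\xi}-t+t^4+t^6\xi\approx-0.0003846657,\qquad \nu_E=\frac{1-t}{\xi}-t^6\xi\approx0.2956593832,
$$
with errors below $2\cdot10^{-10}$. Hence $768.613<\nu_E/|\lambda_E|<768.615$, whereas $0.611<\kappa<0.612$. By \eqref{E:one-num}, the number $H_{E[m]}(t_\infty)$ is positive for $m\le768$ and negative for $m\ge769$. This settles $(4,6)[n-2]$.

For $(4,6)[m]\sD$ with $m\ge767$, the main term of \eqref{E:two-num} is
$$
 \lambda_\sD\bigl((m-1+\kappa+\nu_\sD/\lambda_\sD)\lambda_E+\nu_E\bigr).
$$
Since $\nu_\sD/\lambda_\sD>9$, it is below $-10^{-5}$, and the error term is far smaller.

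Finally, a connected induced subgraph of $(4,6)[768]$ is $(4,6)[m]$ or $(6)[m]$ with $m\le768$, or has type $A$. All of them have $H(t_\infty)>0$, so Lemma~\ref{L:criterion} gives the last claim.
\end{proof}

The same argument, with $\nu_\sE/|\lambda_\sE|=41.27\ldots$, shows that $\rho(E_n)<q_\infty$ exactly when $n\le43$.

\subsection{Limits of growth rates}

On the rectangle $1\le x\le\xi$, $0\le t\le t_\infty$, the function $F_{(4,6)}=(1-t)/x-t+t^4+t^6x$ satisfies
\begin{equation}\label{E:partials}
 \partial_xF_{(4,6)}\le-0.12,\qquad \partial_tF_{(4,6)}\le-1.2 .
\end{equation}
So $F_{(4,6)}(\psi(t),t)$ decreases strictly from $1$ to $\lambda_{(4,6)}<0$. Let $t_1\in(0,t_\infty)$ be its zero, and put $q_1=1/t_1$. Solving $\Theta=F_{(4,6)}=0$ numerically gives $q_1=3.233642\ldots$

\begin{theorem}\label{T:limit}
Let $\Gamma$ range over connected Coxeter graphs with $n$ vertices, $n\to\infty$.
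\begin{enumerate}
\item Let $\Gamma=E[m]E'$ with fixed admissible ends, and define $\delta$ by $n+\delta=m-1+\kappa+\nu_E/\lambda_E+\nu_{E'}/\lambda_{E'}$. Then
$$
 \log\frac{q_\infty}{\rho(\Gamma)}=\frac{\pi^2}{(n+\delta)^2}+O(n^{-4}).
$$
Uniformly over all admissible trees, $\rho(\Gamma)=q_\infty(1-\pi^2/n^2+O(n^{-3}))$.
\item For the cycle, $\log\bigl(q_\infty/\rho(\widetilde A_{n-1})\bigr)=\pi^2/(2n)^2+O(n^{-4})$.
\item If $\Gamma$ is not admissible, then $\liminf\rho(\Gamma)\ge q_1$. Moreover $\rho((4,6)[n-2])\to q_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) First, $\lambda_E>0$ for every admissible $E$. This is clear for $\emptyset$. Otherwise, increasing labels gives a maximal end $E^+$, and $H_{E[m]}(t_\infty)\ge H_{E^+[m]}(t_\infty)$ by Theorem~\ref{T:label} and Proposition~\ref{P:below}. So $\lambda_E\ge\lambda_{E^+}$ by \eqref{E:ratio}. We also know that $H_\Gamma>0$ on $[0,t_\infty]$, so we look for its first zero $t=t_\infty e^s$ with $s>0$.

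The series $\Theta$ satisfies $t\,\partial_t\Theta=\frac12x^2\Theta''$. With $x=\xi e^u$, the curve $\Theta=0$ near $(\xi,t_\infty)$ is therefore a real analytic graph $s=-u^2+O(u^3)$. So for small $s>0$ the double zero splits into two zeros $x_\pm=Re^{\pm i\theta}$, with
$$
 s=\theta^2+O(\theta^4),\qquad R=\xi+O(\theta^2).
$$
By Hurwitz's theorem and the bound $z_i>3$ of Lemma~\ref{L:h}, there are no other zeros with $|x|\le2\xi$. Write
$$
 \frac{F_EF_{E'}}{\Theta}=\frac{G(x,t)}{(1-x/x_+)(1-x/x_-)}.
$$
The function $G$ is analytic for $0<|x|\le2\xi$ and $t$ near $t_\infty$, and real on real arguments. At $(\xi,t_\infty)$ it is positive, and $-\xi G'/G=\nu_E/\lambda_E+\nu_{E'}/\lambda_{E'}+\kappa-1$. Hence $m\theta-\arg G(x_+,t)=(n+\delta)\theta+O(\theta^3)$.

Lemma~\ref{L:two} and the residue theorem on $|x|=2\xi$ now give
$$
 H_\Gamma(t)=R^{1-m}|G(x_+,t)|\left(\frac{\sin\bigl((n+\delta)\theta+O(\theta^3)\bigr)}{\sin\theta}+O(1.5^{-m})\right),
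$$
uniformly for $0<\theta\le2\pi/m$. For a large constant $K$, this is positive when $\theta\le\pi/(n+\delta)-Kn^{-4}$, and negative at $\theta=\pi/(n+\delta)+Kn^{-4}$. The first formula follows from $s=\theta^2+O(\theta^4)$.

By Theorems~\ref{T:min} and~\ref{T:label}, the growth rate of any admissible tree lies between that of $A_n$ and that of a tree of the same rank whose ends are maximal or trivial. There are finitely many such families, which gives the uniform statement.

(2) By \eqref{E:cycle} and the same contour, $H_{\widetilde A_{n-1}}(t)=R^{-n}\bigl(2\cos n\theta+O(1.5^{-n})\bigr)$. The first zero has $\theta=\pi/(2n)$, up to an exponentially small error.

(3) Apply \eqref{E:ratio} to $(4,6)$. If $t<t_1$, then $H_{(4,6)[m]}>0$ on $[0,t]$ for large $m$. If $t_1<t\le t_\infty$, then $H_{(4,6)[m]}(t)<0$ for large $m$. So $\rho((4,6)[m])\to q_1$.

By \eqref{E:partials},
$$
 0.12\,(\xi-\psi(t_1))+1.2\,(t_\infty-t_1)\le|\lambda_{(4,6)}|<0.0004 .
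$$
On the small rectangle $[\psi(t_1),\xi]\times[t_1,t_\infty]$, the series in Table~\ref{Tab} satisfy $|\partial_xF_E|\le0.18$ and $|\partial_tF_E|\le1.8$ for every forbidden $E$. Therefore $F_E(\psi(t_1),t_1)\le\lambda_E+0.0006<0$. By \eqref{E:ratio}, $\rho(E[m])>q_1$ for large $m$. The other two graphs in Lemma~\ref{L:structure} contain $(4,6)[n-3]$, so that lemma finishes the proof.
\end{proof}

Since $B_n=(4)[n-1]$ and $D_n=\sD[n-2]$, part (1) answers the question of~\cite{FG}:
$$
 \lim_{n\to\infty}\rho(A_n)=\lim_{n\to\infty}\rho(B_n)=\lim_{n\to\infty}\rho(D_n)=q_\infty .
$$
The four classical affine families have the same limit. We have found the two smallest limits, $q_\infty$ and $q_1$, and we leave the rest of the set open.

\medskip
\noindent{\bf Question:} {\it Which numbers are limits of growth rates of irreducible Artin--Tits monoids of increasing rank? Does this set contain an interval?}

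\end{document}
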